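\documentclass[conference]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\sloppy

\title{Tight Converses for Distributed Computing with Straggling Servers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the tradeoff between computation latency and communication load that Li, Maddah-Ali and Avestimehr introduced for distributed matrix multiplication. Each of $K$ servers stores a linearly coded fraction $\mu$ of a matrix, and the fastest $q$ servers exchange messages to obtain $N$ matrix-vector products. We prove two converses that hold for every storage design. The first determines the latency-load region exactly, for all $K$ and $\mu$, when the messages are linear. The second allows arbitrary messages. It shows that the minimum load is exactly $N(1-\mu)/(\mu q)$ whenever $\mu q$ is an integer, and it determines the minimum load within a factor of $1.26$ in all other cases. This settles the open problem of approximating the region within a constant gap. The matching scheme combines coded multicasting with a recent cache placement idea of Tuninetti.
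\end{abstract}

\section{Introduction}\label{sec:intro}
Redundant storage can speed up a distributed computation in two ways. It can create multicast opportunities that shorten the exchange of intermediate results~\cite{CDC}, and it can make the results of slow servers unnecessary~\cite{Lee}. Li, Maddah-Ali and Avestimehr~\cite{LMA} asked how the two benefits trade off in matrix multiplication. In their model, each of $K$ servers stores $\mu m$ linear combinations of the $m$ rows of a matrix and multiplies them with $N$ input vectors. The first $q$ servers to finish then shuffle their results so that each obtains $N/q$ of the outputs. A larger $q$ means a larger latency and a smaller communication load.

The main theorem of~\cite{LMA} gives the load of a Maximum Distance Separable (MDS) code concatenated with a repetition code. It is accompanied by a cut-set bound, which was shown to be within factors of $2$ and $3+\sqrt5$ of that load at the two ends of the tradeoff. Characterizing the tradeoff, or approximating it within a constant for all parameters, was left open.

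Better schemes have appeared since. Zhang and Simeone~\cite{ZS} lowered the load by optimizing the rates of the two component codes. In coded caching~\cite{MN}, the counterpart of a straggler is an offline user~\cite{MT}. Tuninetti~\cite{Tun} recently showed that, with a Reed--Muller code, every set of active users of a given size can hold the classical placement of~\cite{MN} up to a change of basis. This idea carries over to the present model, and it gives the load that the scheme of~\cite{CDC} would have if the fastest $q$ servers were known in advance.

The remaining question is whether some other coded storage does better still. The tight converses of~\cite{CDC} without stragglers, of Yan \emph{et al.}~\cite{YWYT} with stragglers, and of Yapar \emph{et al.}~\cite{Yapar} for device-to-device caching all assume \emph{uncoded} storage. They sort the data by the number of servers that hold it, and this number is not defined for coded data. When coded placement is allowed, the general guarantees in the caching literature are factors of about $2$ for a shared link~\cite{YMA} and $4$ for device-to-device delivery~\cite{Yapar}.

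In this paper, we find two substitutes for the number of servers that hold a piece of data. Each leads to a converse for arbitrary storage designs.
\begin{itemize}
\item The first substitute is a list of integers, the degrees of certain polynomial vectors attached to the storage design. By counting the zeros of a determinant, we obtain the exact tradeoff for linear shuffling, for all parameters.
\item The second is a list of rational numbers, which measure the redundancy of successive layers of the row space. Together with an entropy inequality of Brascamp--Lieb type, it gives a converse for arbitrary shuffling. This converse is exact whenever $\mu q$ is an integer, and it is always within a factor of $1.26$.
\end{itemize}
These converses are the contribution of the paper. To our knowledge, both are new even when there are no stragglers.

\section{Problem Formulation}\label{sec:def}
We use the model of~\cite{LMA}, and write $[a]=\{1,\ldots,a\}$.

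\subsection{System Model}
Let $\F=\F_{2^T}$. The task is to compute $\mathbf y_j=\mathbf A\mathbf x_j$, $j\in[N]$, where $\mathbf A\in\F^{m\times n}$ and the inputs $\mathbf x_j\in\F^n$ are known to all $K$ servers. Server~$k$ stores $\mathbf E_k\mathbf A$. The matrices $\mathbf E_k\in\F^{\mu m\times m}$ are arbitrary, and they form the \emph{storage design}. The storage size $\mu$ is a rational number with $\frac1K\le\mu<1$.

We assume that $n\ge N$, so that the inputs can be linearly independent. For such inputs, $(\mathbf y_1,\ldots,\mathbf y_N)$ takes every value in $\F^{m\times N}$ as $\mathbf A$ varies. The converse of~\cite{LMA} also relies on this property.

\subsection{Distributed Computing Model}
\noindent{\bf Map Phase:} Server~$k$ computes
\[
Z_k=(\mathbf E_k\mathbf y_1,\ldots,\mathbf E_k\mathbf y_N)
\]
in a random time $S_k$. The times $S_1,\ldots,S_K$ are i.i.d.\ and independent of the data. The phase stops when $q$ servers have finished, and $\mathcal Q$ denotes the set of these servers. Its expected duration is
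\begin{equation}
D(q)=\mathbb E\{S_{(q)}\},
\end{equation}
where $S_{(q)}$ is the $q$th smallest of the $S_k$. The rows of the matrices $\mathbf E_k$, $k\in\mathcal Q$, must span $\F^{1\times m}$ for the outputs to be recoverable. Hence $\lceil 1/\mu\rceil\le q\le K$, which we assume throughout.

\noindent{\bf Shuffle Phase:} The indices in $[N]$ are partitioned into sets $\mathcal W_k$, $k\in\mathcal Q$, of size $N/q$, which is assumed to be an integer. Each server $k\in\mathcal Q$ multicasts a binary message $X_k=\phi_k(Z_k)$. The function $\phi_k$ and the length of its output may depend on $\mathcal Q$.

\noindent{\bf Reduce Phase:} Each server $k\in\mathcal Q$ must recover $Y_k=(\mathbf y_j:j\in\mathcal W_k)$ from $Z_k$ and $X=(X_i:i\in\mathcal Q)$, for every $\mathbf A$ and all inputs.

\begin{definition}[Communication Load]
The \emph{load} is the total number of bits in the messages, divided by $mT$ and averaged over $\mathcal Q$. A shuffle is \emph{linear} if every $\phi_k$ is linear over $\F_2$. We let $L^*(q)$ be the infimum of the load over all $m$, $T$, storage designs and shuffles. We let $L^*_{\rm lin}(q)$ be the same infimum restricted to linear shuffles. $\hfill\Diamond$
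\end{definition}

Linear shuffles include bit-wise XORs and all linear codes over $\F$ or its subfields. In particular, the schemes of~\cite{LMA,ZS} have linear shuffles.

As in~\cite[Sec.~V]{LMA}, the number $q$ may be random. We take it to be drawn before the storage is designed, independently of the $S_k$ and of the data. Latency and load are then averaged over $q$.

\begin{definition}[Latency-Load Region]
The region $\mathcal R$ is the closure of the set of pairs $(D,L)$ for which some scheme has latency at most $D$ and load at most $L$. The region $\mathcal R_{\rm lin}$ is defined in the same way with linear shuffles. $\hfill\Diamond$
\end{definition}

For a function $h$ of $q$, we write
\[
\mathcal R[h]={\rm conv}\{(D(q),h(q)):\lceil \tfrac1\mu\rceil\le q\le K\}+\mathbb R_{\ge0}^2
\]
for the region above the lower convex envelope of the points $(D(q),h(q))$.

\subsection{Illustrating Example}\label{sec:example}
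Let $\mathbf A$ have two rows $\mathbf a_1,\mathbf a_2$, and suppose that the three servers in $\mathcal Q$ store
\begin{equation}\label{eq:toy}
\mathbf a_1,\qquad \mathbf a_2,\qquad \mathbf a_1+\mathbf a_2 .
\end{equation}
On average a row is stored $3/2$ times, yet no nonzero combination of the rows is known to two servers. Therefore no change of basis makes this design uncoded, and the counting argument of~\cite{CDC} does not apply. Our first converse will treat~\eqref{eq:toy} as if one row were stored once and the other twice. Our second converse will treat it as a single layer with redundancy $3/2$.

\section{Main Results}\label{sec:main}
For real $s\ge1$, let
\begin{equation}
\lambda(s)=\frac{2\lfloor s\rfloor+1-s}{\lfloor s\rfloor(\lfloor s\rfloor+1)} .
\end{equation}
This function equals $1/s$ at the integers and is linear between them. It is therefore convex and decreasing.

\begin{theorem}\label{thm:lin}
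For all $K$, $\mu$ and $q\in\{\lceil 1/\mu\rceil,\ldots,K\}$,
\begin{equation}\label{eq:load}
L^*_{\rm lin}(q)=L(q)\triangleq N\Big(\lambda(\mu q)-\frac1q\Big).
\end{equation}
Moreover, $\mathcal R_{\rm lin}=\mathcal R[L]$.
\end{theorem}

We prove the achievability in Section~\ref{sec:scheme} and the converse in Section~\ref{sec:linear}.

\begin{remark}
The load~\eqref{eq:load} does not depend on $K$, and it equals $N(1-\mu)/(\mu q)$ when $\mu q$ is an integer. For such $\mu$ and $q$, the load in~\cite[Theorem~1]{LMA} tends to $N(1-\mu)$ as $K\to\infty$, which is $\mu q$ times larger. $\hfill\square$
\end{remark}

\begin{theorem}\label{thm:gen}
For all $K$, $\mu$ and $q\in\{\lceil 1/\mu\rceil,\ldots,K\}$,
\begin{equation}\label{eq:lower}
L^*(q)\ge\bar L(q)\triangleq\frac{N(1-\mu)}{\min\{\mu q,\,q-1\}},
\end{equation}
and $\mathcal R[L]\subseteq\mathcal R\subseteq\mathcal R[\bar L]$. If $\mu q$ is an integer or $\mu q\ge q-1$, then $L^*(q)=L(q)$. In all cases,
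\begin{equation}\label{eq:gap}
\frac{L(q)}{\bar L(q)}\le\frac{11}{2}-3\sqrt2<1.26 .
\end{equation}
\end{theorem}

We prove~\eqref{eq:lower} in Section~\ref{sec:general}, and compare $L(q)$ with $\bar L(q)$ in the Appendix. Since~\eqref{eq:gap} is preserved by convex combinations, Theorem~\ref{thm:gen} determines the minimum load within a factor of $1.26$ at every feasible latency.

\begin{remark}
Both~\cite{LMA} and~\cite{ZS} work out the case $K=6$, $q=4$, $\mu=\frac12$, $N=12$. They achieve the loads $4.2$ and $3.8$ respectively, and the lower bound of~\cite{LMA} is $2$. By Theorem~\ref{thm:gen}, the optimum is $3$. Table~\ref{tab} gives a comparison for the parameters of the numerical study in~\cite{LMA}. In particular, the two end points found there are exactly optimal. $\hfill\square$
\end{remark}

\begin{table}[t]
\centering
\caption{Loads for $K=18$, $N=180$ and $\mu=1/3$.}
\label{tab}
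\setlength{\tabcolsep}{4pt}
\begin{tabular}{lcccccc}
\hline
$q$ & 3 & 4 & 6 & 9 & 12 & 18\\
\hline
Scheme of~\cite{LMA} & 120 & 135 & 102.4 & 63.8 & 39.9 & 20\\
$L(q)$ & 120 & 105 & 60 & 40 & 30 & 20\\
$\bar L(q)$ & 120 & 90 & 60 & 40 & 30 & 20\\
Lower bound of~\cite{LMA} & 90 & 60 & 30 & 15.4 & 12 & 7.5\\
\hline
\end{tabular}
\end{table}

\begin{remark}
One case is not settled exactly. When $\mu q$ is not an integer and $\mu q<q-1$, we do not know whether a nonlinear shuffle can improve on $L(q)$. The Appendix shows that it could gain at most a factor of $1+\frac{1}{4t(t+1)(1-\mu)}$, where $t=\lfloor\mu q\rfloor$. For fixed $\mu$, this factor is $1+O(q^{-2})$. $\hfill\square$
\end{remark}

\section{Achievable Coded Scheme}\label{sec:scheme}
We need a storage design under which \emph{every} set of $q$ servers holds the repetition pattern of~\cite{CDC} in a suitable basis. The existence of such designs is due to Tuninetti~\cite[Theorem~4]{Tun}, in the setting of coded caching. To keep the paper self-contained, we give a short construction in terms of exterior powers. The shuffle is that of~\cite{JCM,CDC}.

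Let $2^T\ge K$, pick distinct $\beta_1,\ldots,\beta_K\in\F$, and set $\mathbf v_k=(1,\beta_k,\ldots,\beta_k^{q-1})$. Any $q$ of these vectors form a basis of $\F^q$.

\subsection{Example: $m=12$, $N=12$, $K=6$, $q=4$ and $\mu=\frac12$}
Split $\mathbf A$ into two blocks of six rows. In each block, label the rows $\mathbf a_{ij}$, $1\le i<j\le4$, and give each pair of servers $\{k,l\}$ the coded row
\[
\mathbf c_{kl}=\sum_{i<j}(v_{k,i}v_{l,j}+v_{k,j}v_{l,i})\,\mathbf a_{ij}.
\]
This expression is linear in $\mathbf v_l\in\F^4$ and vanishes at $\mathbf v_l=\mathbf v_k$. So the five coded rows that involve Server~$k$ are combinations of only three rows, which it stores.

For any four servers, the six coded rows of their pairs determine the block. Within a triple of these servers, each server needs $2\cdot3=6$ symbols known to the other two, and three XORs from each server deliver them all. There are four triples, so the load is $4\cdot9/12=3$.

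\subsection{General Scheme}
Suppose first that $t=\mu q$ is an integer. Let $m=b\binom qt$, where $t$ divides $b$.

\noindent{\bf Storage Design.} Split $\mathbf A$ into $b$ blocks $\mathbf A^{(1)},\ldots,\mathbf A^{(b)}$ of $\binom qt$ rows. Identify the row vectors of length $\binom qt$ with the exterior power $\bigwedge^t\F^q$. For every $i\in[b]$, Server~$k$ stores $\mathbf e\mathbf A^{(i)}$ as $\mathbf e$ runs over a basis of $\mathbf v_k\wedge\bigwedge^{t-1}\F^q$. This subspace has dimension $\binom{q-1}{t-1}=\mu\binom qt$, so the storage constraint holds.

\noindent{\bf Map Phase Execution.} For any $\mathcal Q$, the vectors $\mathbf v_k$, $k\in\mathcal Q$, form a basis of $\F^q$. Hence the products
\[
\mathbf v_{\mathcal T}=\textstyle\bigwedge_{k\in\mathcal T}\mathbf v_k,\qquad \mathcal T\subseteq\mathcal Q,\quad |\mathcal T|=t,
\]
form a basis of $\bigwedge^t\F^q$. The symbols $\mathbf v_{\mathcal T}\mathbf A^{(i)}\mathbf x_j$ therefore determine $\mathbf y_j$. Server~$k$ can compute from $Z_k$ all such symbols with $k\in\mathcal T$.

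\noindent{\bf Coded Shuffle.} For each $\mathcal S\subseteq\mathcal Q$ of size $t+1$ and each $k\in\mathcal S$, consider the $bN/q$ symbols
\[
\mathbf v_{\mathcal S\setminus\{k\}}\mathbf A^{(i)}\mathbf x_j,\qquad i\in[b],\quad j\in\mathcal W_k .
\]
Server~$k$ needs them, and the other servers of $\mathcal S$ know them. Split them into $t$ equal segments, one for each server of $\mathcal S\setminus\{k\}$. Every server of $\mathcal S$ multicasts the sum of the $t$ segments assigned to it. Each other server of $\mathcal S$ knows all terms of this sum except the one it needs, so all servers can decode. The load is
\[
\frac1m\binom q{t+1}(t+1)\frac{bN}{qt}=N\Big(\frac1t-\frac1q\Big).
\]

If $\mu q=t+\theta$ with $t$ an integer and $0<\theta<1$, apply the scheme with parameter $t$ to $(1-\theta)m$ rows and with parameter $t+1$ to the other rows. The storage size is $\mu$, and the load is $N(\frac{1-\theta}{t}+\frac{\theta}{t+1}-\frac1q)=L(q)$. A single $m$ can meet the divisibility conditions for all $q$. Drawing $q$ at random then gives $\mathcal R[L]\subseteq\mathcal R_{\rm lin}\subseteq\mathcal R$.

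\section{Converse}\label{sec:converse}
We prove both lower bounds for each set $\mathcal Q$ separately. Averaging over $\mathcal Q$ and $q$ then gives the bounds on the loads, as well as $\mathcal R_{\rm lin}\subseteq\mathcal R[L]$ and $\mathcal R\subseteq\mathcal R[\bar L]$. Relabel the servers so that $\mathcal Q=[q]$, and fix linearly independent inputs. The tuple $(Y_1,\ldots,Y_q)$ is then arbitrary.

\subsection{Linear Shuffles}\label{sec:linear}
Regard each $Y_j$ as a binary column vector of length $M=mNT/q$. Multiplying the $N/q$ outputs in $Y_j$ by $\mathbf E_k$ is described by a binary matrix $\mathbf G_k$ of rank at most $\mu M$, which does not depend on $j$. Thus $Z_k=(\mathbf G_kY_1,\ldots,\mathbf G_kY_q)$, and
\[
X_k=\sum_{j=1}^q\mathbf\Phi_{kj}\mathbf G_kY_j
\]
for some binary matrices $\mathbf\Phi_{kj}$. Let $R$ be the total number of bits sent. Since $R/(mT)=RN/(qM)$, our goal is
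\begin{equation}\label{eq:goal}
R\ge M\big(q\lambda(\mu q)-1\big).
\end{equation}

Server~$i$ cannot distinguish a tuple with $X=0$ and $Z_i=0$ from the zero tuple. Hence, for every $i\in[q]$,
\begin{equation}\label{eq:dec}
\left.
\begin{aligned}
\textstyle\sum_j\mathbf\Phi_{kj}\mathbf G_kY_j&=0\ \text{ for all }k\\
\mathbf G_iY_j&=0\ \text{ for all }j
\end{aligned}
\right\}\ \Longrightarrow\ Y_i=0 .
\end{equation}
This is an inclusion between the kernels of two binary matrices, so it remains true for vectors over any extension field $\KK$ of $\F_2$. We fix such a field with $q$ distinct elements $\alpha_1,\ldots,\alpha_q$.

The first step attaches integers to the storage design. It is an instance of the minimal polynomial bases of linear systems theory~\cite{Forney}. The degree of a polynomial vector is the largest degree of its entries.

\begin{lemma}\label{lem:basis}
There are vectors $\mathbf b_1(z),\ldots,\mathbf b_M(z)\in\KK[z]^M$, linearly independent over $\KK(z)$, such that
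\begin{equation}\label{eq:vanish}
\mathbf G_k\mathbf b_l(\alpha_k)=0\quad\text{for all }k\in[q],\ l\in[M],
\end{equation}
and whose degrees $d_l$ satisfy $1\le d_l\le q$ and $\sum_l d_l\le\mu qM$.
\end{lemma}

\begin{proof}
Let $\mathcal P_d$ be the $\KK$-space of vectors $\mathbf b(z)$ of degree at most $d$ with $\mathbf G_k\mathbf b(\alpha_k)=0$ for all $k$. These are at most $\mu qM$ independent conditions, so $\dim\mathcal P_q\ge(q+1)M-\mu qM$. Let $\mathcal C_d\subseteq\KK^M$ be the space of coefficients of $z^d$ of members of $\mathcal P_d$. Taking this coefficient is a linear map with kernel $\mathcal P_{d-1}$, so $\dim\mathcal P_q=\sum_{d=0}^q\dim\mathcal C_d$.

Multiplication by $z$ shows that $\mathcal C_d\subseteq\mathcal C_{d+1}$. Multiplying constant vectors by $\prod_k(z-\alpha_k)$ shows that $\mathcal C_q=\KK^M$. Also $\mathcal C_0=\bigcap_k\ker\mathbf G_k=\{0\}$, by~\eqref{eq:dec} with $i=1$ and $Y_2=\cdots=Y_q=0$.

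Build a basis of $\KK^M$ by successively extending bases of $\mathcal C_1,\ldots,\mathcal C_q$. For each vector added at step $d$, choose a member of $\mathcal P_d$ that has this vector as its coefficient of $z^d$. The resulting $M$ polynomial vectors have independent leading coefficients, so their determinant is nonzero. Exactly $M-\dim\mathcal C_d$ of them have degree greater than $d$. Therefore
\[
\sum_l d_l=\sum_{d=0}^q(M-\dim\mathcal C_d)\le\mu qM.\qedhere
\]
\end{proof}

\begin{remark}
For uncoded storage, one can take $\mathbf b_l(z)$ to be the $l$th unit vector times $\prod(z-\alpha_k)$, with the product over the servers that hold coordinate $l$. Then $d_l$ is the number of these servers. For the design~\eqref{eq:toy}, the vectors
\[
\Big(\frac{z-\alpha_1}{\alpha_3-\alpha_1},\frac{z-\alpha_2}{\alpha_3-\alpha_2}\Big),\qquad\big((z-\alpha_1)(z-\alpha_3),\,0\big)
\]
satisfy~\eqref{eq:vanish} and have degrees $1$ and $2$. $\hfill\square$
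\end{remark}

Next we apply the shuffle to these polynomial vectors. Define an $R\times qM$ matrix $\mathbf\Xi(z)$ with one block of rows for each sender $k$ and one column for each pair $(j,l)\in[q]\times[M]$. Block $k$ of column $(j,l)$ is
\begin{equation}\label{eq:Xi}
\frac{\mathbf\Phi_{kj}\mathbf G_k\mathbf b_l(z)}{z-\alpha_k}.
\end{equation}
By~\eqref{eq:vanish}, this is a polynomial vector of degree at most $d_l-1$. The division is where we use that a server can only send what it has computed.

\begin{lemma}\label{lem:kernel}
If $\mathbf u(z)\in\KK[z]^{qM}$ satisfies $\mathbf\Xi(z)\mathbf u(z)=0$, then $\sum_l u_{i,l}(\alpha_i)\mathbf b_l(\alpha_i)=0$ for every $i\in[q]$.
\end{lemma}

\begin{proof}
Put $Y_j(z)=\sum_lu_{j,l}(z)\mathbf b_l(z)$. Multiplying block $k$ of $\mathbf\Xi\mathbf u=0$ by $z-\alpha_k$ gives $\sum_j\mathbf\Phi_{kj}\mathbf G_kY_j(z)=0$ identically in $z$. By~\eqref{eq:vanish}, $\mathbf G_iY_j(\alpha_i)=0$ for all $j$. So~\eqref{eq:dec} applies to the tuple $(Y_1(\alpha_i),\ldots,Y_q(\alpha_i))$ and gives $Y_i(\alpha_i)=0$.
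\end{proof}

Scan the columns of $\mathbf\Xi$ in order of nondecreasing $d_l$. Select a column whenever it is independent over $\KK(z)$ of those already selected. Let $\rho_a$ be the number of selected columns with $d_l=a$, and let $M_a=|\{l:d_l=a\}|$. Since $\mathbf\Xi$ has $R$ rows, $\sum_a\rho_a\le R$.

\begin{lemma}\label{lem:count}
For every $d\in[q]$,
\begin{equation}\label{eq:count}
\sum_{a=1}^d a\rho_a\ge\sum_{a=1}^d(q-a)M_a .
\end{equation}
\end{lemma}

\begin{proof}
We use the following fact twice.
\begin{quote}
$(*)$ For a square polynomial matrix with nonzero determinant, the sum of its nullities at $\alpha_1,\ldots,\alpha_q$ is at most the sum of its column degrees.
\end{quote}
Indeed, if the nullity at $\alpha_i$ is $\nu$, then a constant invertible column operation makes $\nu$ columns vanish at $\alpha_i$. So $(z-\alpha_i)^\nu$ divides the determinant, whose degree is at most the sum of the column degrees.

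For the rest of the proof, keep only the indices $l$ with $d_l\le d$. Let $M'$ be their number. We may assume that $M'>0$. Let $\mathbf B(z)$ be the $M\times M'$ matrix with columns $\mathbf b_l(z)$, and let $r_i=\rank\mathbf B(\alpha_i)$. Some $M'\times M'$ submatrix of $\mathbf B(z)$ has nonzero determinant, and its nullity at $\alpha_i$ is at least $M'-r_i$. By $(*)$,
\begin{equation}\label{eq:first}
\sum_{i=1}^qr_i\ge qM'-\sum_{a\le d}aM_a=\sum_{a\le d}(q-a)M_a .
\end{equation}

Let $\mathbf\Xi'$ consist of the $qM'$ remaining columns of $\mathbf\Xi$. By the order of selection, the $\rho=\sum_{a\le d}\rho_a$ selected columns among them form a basis of its column space. Let $\mathbf\Delta(z)$ be a $\rho\times\rho$ submatrix of these columns with nonzero determinant, where an empty determinant equals $1$. Let $n_i$ be the number of these columns with first index $i$, so that $\sum_in_i=\rho$. We claim that
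\begin{equation}\label{eq:null}
\dim\ker\mathbf\Delta(\alpha_i)\ge r_i-n_i .
\end{equation}

To prove the claim, consider two subspaces of $\KK^{qM'}$. The first is the space $\mathcal H$ of vectors supported on the selected columns, which has dimension $\rho$. The second is
\[
\mathcal N_i=\{\mathbf u(\alpha_i):\mathbf u\in\KK[z]^{qM'},\ \mathbf\Xi'\mathbf u=0\}.
\]
By the Smith normal form, there is a square polynomial matrix $\mathbf V(z)$ with nonzero constant determinant such that $qM'-\rho$ columns of $\mathbf\Xi'\mathbf V$ are zero. Since $\mathbf V(\alpha_i)$ is invertible, $\dim\mathcal N_i\ge qM'-\rho$.

The linear map $\mathbf w\mapsto\sum_lw_{i,l}\mathbf b_l(\alpha_i)$ on $\KK^{qM'}$ has rank $r_i$. It vanishes on $\mathcal N_i$ by Lemma~\ref{lem:kernel}, applied to $\mathbf u$ padded with zeros. It maps $\mathcal H$ to a space of dimension at most $n_i$. Hence $\dim(\mathcal N_i+\mathcal H)\le qM'-r_i+n_i$, and so
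\[
\dim(\mathcal N_i\cap\mathcal H)\ge r_i-n_i .
\]
A vector of $\mathcal N_i\cap\mathcal H$ is annihilated by $\mathbf\Xi'(\alpha_i)$ and is supported on the selected columns. Its restriction to these columns is thus a null vector of $\mathbf\Delta(\alpha_i)$. This proves~\eqref{eq:null}.

By~\eqref{eq:Xi}, the column degrees of $\mathbf\Delta$ sum to at most $\sum_{a\le d}a\rho_a-\rho$. So $(*)$ and~\eqref{eq:null} give
\[
\sum_{i=1}^qr_i-\rho\le\sum_{a\le d}a\rho_a-\rho .
\]
Together with~\eqref{eq:first}, this yields~\eqref{eq:count}.
\end{proof}

Finally, multiply~\eqref{eq:count} by $\frac1d-\frac1{d+1}$ for $d<q$ and by $\frac1q$ for $d=q$, and add the results. The weights with $d\ge a$ sum to $1/a$, so
\[
R\ge\sum_{a=1}^q\rho_a\ge\sum_{a=1}^q\frac{q-a}{a}M_a=q\sum_{l=1}^M\frac1{d_l}-M .
\]
The $d_l$ are positive integers, so $1/d_l=\lambda(d_l)$. Their mean is at most $\mu q$, and $\lambda$ is convex and decreasing. Hence $\sum_l1/d_l\ge M\lambda(\mu q)$. This proves~\eqref{eq:goal} and completes the proof of Theorem~\ref{thm:lin}. $\hfill\blacksquare$

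\subsection{Arbitrary Shuffles}\label{sec:general}
From now on the $\phi_k$ are arbitrary, and entropies are taken in base $|\F|$. We need the following version of the Brascamp--Lieb inequality for finite abelian groups~\cite{Christ}, in its entropic form~\cite{CC}. We include a proof, which follows the known method of convolving an extremizer with itself (see, e.g.,~\cite{BJ}).

\begin{lemma}\label{lem:BL}
Let $\mathbf F_1,\ldots,\mathbf F_q$ be matrices over $\F$ with $p$ columns and row spaces $\mathcal F_1,\ldots,\mathcal F_q$. Suppose that $\sum_k\dim(\mathcal F_k\cap\mathcal U)\le s\dim\mathcal U$ for every subspace $\mathcal U\subseteq\F^{1\times p}$. Then every random vector $\xi\in\F^p$ satisfies
\begin{equation}\label{eq:BL}
\sum_{k=1}^q\big(\rank\mathbf F_k-H(\mathbf F_k\xi)\big)\le s\big(p-H(\xi)\big).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove~\eqref{eq:BL} for one distribution that maximizes $J(\xi)=sH(\xi)-\sum_kH(\mathbf F_k\xi)$. By compactness, we may choose a maximizer $\xi$ whose entropy is largest among all maximizers. Let $\xi'$ be an independent copy of $\xi$, let $c\in\F\setminus\{0\}$, and put $\sigma=\xi+c\xi'$. Then
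\begin{align*}
2H(\xi)&=H(\sigma)+H(\xi|\sigma),\\
2H(\mathbf F_k\xi)&=H(\mathbf F_k\sigma)+H(\mathbf F_k\xi|\mathbf F_k\sigma)\\
&\ge H(\mathbf F_k\sigma)+H(\mathbf F_k\xi|\sigma).
\end{align*}
So $2J(\xi)$ is at most $J(\sigma)$ plus the average of $J$ over the conditional laws of $\xi$ given $\sigma$. Neither term exceeds $J(\xi)$, so $\sigma$ is also a maximizer. Hence $H(\sigma)\le H(\xi)=H(\sigma|\xi')$, and $\sigma$ is independent of $\xi'$.

It follows that the law of $\xi$ is invariant under translation by $c(u-u')$, for all $u,u'$ in its support and all $c\in\F$. Thus $\xi$ is uniform on a coset of the subspace $\Gamma$ spanned by these differences. Let $\mathcal U$ be the space of row vectors that annihilate $\Gamma$. Then $p-H(\xi)=\dim\mathcal U$ and $\rank\mathbf F_k-H(\mathbf F_k\xi)=\dim(\mathcal F_k\cap\mathcal U)$. So~\eqref{eq:BL} follows from the hypothesis.
\end{proof}

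\noindent{\bf Layers of the storage design.} Let $\mathcal E_k$ be the row space of $\mathbf E_k$. For a subspace $\mathcal U\subseteq\F^{1\times m}$, let
\[
f(\mathcal U)=\sum_{k=1}^q\dim(\mathcal E_k\cap\mathcal U).
\]
We build a chain $\{0\}=\mathcal V_0\subsetneq\cdots\subsetneq\mathcal V_\ell=\F^{1\times m}$ in the manner of a Harder--Narasimhan filtration~\cite{HN}. Given $\mathcal V_{a-1}$, let $\mathcal V_a$ attain the maximum in
\begin{equation}\label{eq:slope}
s_a=\max_{\mathcal U\supsetneq\mathcal V_{a-1}}\frac{f(\mathcal U)-f(\mathcal V_{a-1})}{\dim\mathcal U-\dim\mathcal V_{a-1}} .
\end{equation}
Put $m_a=\dim\mathcal V_a-\dim\mathcal V_{a-1}$, so that $\sum_am_a=m$. Then
\begin{equation}\label{eq:slopes}
s_1\ge\cdots\ge s_\ell\ge1,\qquad\sum_{a=1}^\ell m_as_a\le\mu qm .
\end{equation}
Indeed, if $s_{a+1}>s_a$, then $\mathcal V_{a+1}$ would give a larger ratio than $\mathcal V_a$ in~\eqref{eq:slope}. Next, $m_\ell s_\ell$ is the sum of the dimensions of the images of the $\mathcal E_k$ in $\mathcal V_\ell/\mathcal V_{\ell-1}$. These images span the quotient, so $s_\ell\ge1$. Lastly, $\sum_am_as_a=f(\mathcal V_\ell)=\sum_k\rank\mathbf E_k$.

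Choose an invertible $m\times m$ matrix whose first $\dim\mathcal V_a$ rows span $\mathcal V_a$ for every $a$. Its $a$th block of rows identifies $\mathcal V_a/\mathcal V_{a-1}$ with $\F^{1\times m_a}$. Multiplying $\mathbf y_j$ by this matrix gives blocks $\xi_{a,j}\in\F^{m_a}$, $a\in[\ell]$. We take $\mathbf A$ to be uniform, so that all the $\xi_{a,j}$ are independent and uniform.

Build a basis of $\mathcal E_k$ by successively extending bases of $\mathcal E_k\cap\mathcal V_1,\ldots,\mathcal E_k\cap\mathcal V_\ell$. Let $e_{k,a}$ be the number of vectors added at step $a$, so that $\sum_ke_{k,a}=m_as_a$. Applied to $\mathbf y_j$, these vectors give
\begin{equation}\label{eq:zeta}
\zeta_{k,a,j}=\mathbf F_{k,a}\xi_{a,j}+\big(\text{a linear function of }(\xi_{b,j})_{b<a}\big).
\end{equation}
Here $\mathbf F_{k,a}$ has full row rank $e_{k,a}$, and its row space is the image of $\mathcal E_k\cap\mathcal V_a$ in $\mathcal V_a/\mathcal V_{a-1}$. Knowing $Z_k$ is equivalent to knowing all the $\zeta_{k,a,j}$.

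If $\mathcal V_{a-1}\subseteq\mathcal U\subseteq\mathcal V_a$, then the row space of $\mathbf F_{k,a}$ meets $\mathcal U/\mathcal V_{a-1}$ in the image of $\mathcal E_k\cap\mathcal U$. This image has dimension $\dim(\mathcal E_k\cap\mathcal U)-\dim(\mathcal E_k\cap\mathcal V_{a-1})$. By~\eqref{eq:slope}, the matrices $\mathbf F_{1,a},\ldots,\mathbf F_{q,a}$ therefore satisfy the hypothesis of Lemma~\ref{lem:BL} with $s=s_a$.

\noindent{\bf Information sent about each layer.} Order the pairs $(a,j)$ lexicographically, and let $P_{a,j}$ be the list of all blocks that precede $\xi_{a,j}$. Define
\[
\delta_{a,j}=I(X;\xi_{a,j}|P_{a,j})=m_a-H(\xi_{a,j}|X,P_{a,j})
\]
and $\delta_a=\sum_{j=1}^N\delta_{a,j}$. Since $X$ is a function of the blocks, the chain rule gives
\begin{equation}\label{eq:chain}
H(X|P_{c,1})=\sum_{a\ge c}\delta_a\quad\text{for all }c\in[\ell].
\end{equation}

\begin{lemma}\label{lem:tail}
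For every $c\in[\ell]$,
\begin{equation}\label{eq:tail}
\sum_{a\ge c}s_a\delta_a\ge\frac Nq\sum_{a\ge c}m_a(q-s_a).
\end{equation}
\end{lemma}

\begin{proof}
Write $P=P_{c,1}$. We bound the sum
\[
\Sigma=\sum_{k=1}^qI(X;Z_k,Y_k|P)
\]
from below and from above.

The message $X_k$ is a function of $Z_k$, and $Y_k$ is a function of $(X,Z_k)$. Hence
\begin{align*}
I(X;Z_k,Y_k|P)&=I(X;Z_k|P)+H(Y_k|Z_k,P)\\
&\ge H(X_k|P)+H(Y_k|Z_k,P).
\end{align*}
The pair $(Z_k,P)$ reveals exactly the products of the outputs with the vectors of $\mathcal E_k+\mathcal V_{c-1}$. The outputs are independent and uniform, so $H(Y_k|Z_k,P)=\frac Nq\sum_{a\ge c}(m_a-e_{k,a})$. We sum over $k$, and use $\sum_kH(X_k|P)\ge H(X|P)$ and~\eqref{eq:chain}. This gives
\begin{equation}\label{eq:below}
\Sigma\ge\sum_{a\ge c}\delta_a+\frac Nq\sum_{a\ge c}m_a(q-s_a).
\end{equation}

For the upper bound, let $\eta_{k,a,j}=\xi_{a,j}$ if $j\in\mathcal W_k$, and $\eta_{k,a,j}=\zeta_{k,a,j}$ otherwise. Given $P$, the pair $(Z_k,Y_k)$ is equivalent to the list of all $\eta_{k,a,j}$ with $a\ge c$. Let $O_{k,a,j}$ consist of $P$ and the members of this list that precede $\eta_{k,a,j}$. By the chain rule,
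\[
\Sigma=\sum_{a\ge c}\sum_{j=1}^N\sum_{k=1}^qI(X;\eta_{k,a,j}|O_{k,a,j}).
\]
By~\eqref{eq:zeta}, $O_{k,a,j}$ is a function of $P_{a,j}$. So each term is at most the length of $\eta_{k,a,j}$ minus $H(\eta_{k,a,j}|X,P_{a,j})$.

Fix $(a,j)$. For the one server $k$ with $j\in\mathcal W_k$, this bound equals $\delta_{a,j}$. For every other server, by~\eqref{eq:zeta}, it equals
\begin{equation}\label{eq:deficit}
e_{k,a}-H(\mathbf F_{k,a}\xi_{a,j}|X,P_{a,j}).
\end{equation}
The quantities~\eqref{eq:deficit} are nonnegative for all $k\in[q]$. Apply Lemma~\ref{lem:BL} to the law of $\xi_{a,j}$ given each value of $(X,P_{a,j})$, and average. This shows that they sum to at most $s_a\delta_{a,j}$. Therefore
\[
\Sigma\le\sum_{a\ge c}(s_a+1)\delta_a .
\]
Comparing this with~\eqref{eq:below} gives~\eqref{eq:tail}.
\end{proof}

Multiply~\eqref{eq:tail} by $1/s_1$ for $c=1$ and by $1/s_c-1/s_{c-1}$ for $c>1$, and add the results. The weights are nonnegative by~\eqref{eq:slopes}, and those with $c\le a$ sum to $1/s_a$. Using~\eqref{eq:chain} with $c=1$, and then Jensen's inequality with~\eqref{eq:slopes}, we obtain
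\begin{equation}\label{eq:final}
\frac{H(X)}m\ge N\sum_{a=1}^\ell\frac{m_a}{m}\Big(\frac1{s_a}-\frac1q\Big)\ge\frac{N(1-\mu)}{\mu q}.
\end{equation}

The other half of~\eqref{eq:lower} is the single-server cut-set bound of~\cite{LMA}. For every $k$,
\[
\sum_{i\ne k}H(X_i)\ge H(Y_k|Z_k)\ge\frac Nq(1-\mu)m .
\]
Summing over $k$ gives $\sum_iH(X_i)\ge Nm(1-\mu)/(q-1)$. Since the load is at least $\frac1m\sum_iH(X_i)\ge\frac1mH(X)$, the bound~\eqref{eq:lower} follows. $\hfill\blacksquare$

\begin{remark}
If all the $s_a$ are integers, then $1/s_a=\lambda(s_a)$, and the first inequality in~\eqref{eq:final} already gives the load $L(q)$. A scheme that improves on $L(q)$ would therefore need both a nonlinear shuffle and a layer of fractional redundancy, such as~\eqref{eq:toy}. $\hfill\square$
\end{remark}

\appendix
We complete the proof of Theorem~\ref{thm:gen} by comparing $L(q)$ with $\bar L(q)$. Write $s=\mu q=t+\theta$, where $t=\lfloor s\rfloor$. Since $q\ge1/\mu$ and $\mu<1$, we have $1\le t\le q-1$. There are two cases.

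\noindent 1) $t=q-1$. Here
\[
L(q)=N\Big(\frac{2q-1-s}{q(q-1)}-\frac1q\Big)=\frac{N(1-\mu)}{q-1}=\bar L(q).
\]

\noindent 2) $t\le q-2$. Here $\bar L(q)=N(\frac1s-\frac1q)=N\frac{1-\mu}{s}$, and $\lambda(s)-\frac1s=\frac{\theta(1-\theta)}{st(t+1)}$. Hence
\begin{equation}
\frac{L(q)}{\bar L(q)}=1+\frac{\theta(1-\theta)}{t(t+1)(1-\mu)} .
\end{equation}
This equals $1$ when $\theta=0$, and it never exceeds $1+\frac1{4t(t+1)(1-\mu)}$. Moreover, $q\ge t+2$ gives $1-\mu\ge\frac{2-\theta}{t+2}$. With $u=2-\theta$, we obtain
\begin{align*}
\frac{L(q)}{\bar L(q)}&\le1+\frac{t+2}{t(t+1)}\Big(3-u-\frac2u\Big)\\
&\le1+\frac32\big(3-2\sqrt2\big)=\frac{11}2-3\sqrt2 .
\end{align*}
Since $\bar L(q)\le L^*(q)\le L(q)$, the remaining claims of Theorem~\ref{thm:gen} follow. $\hfill\blacksquare$

\end{document}
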